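# Higgs production near threshold in the Standard Model and the MSSM: mass and CP dependence at next-to-leading power and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inclusive cross section for a neutral Higgs boson $\phi$ in gluon fusion and bottom-quark annihilation near the partonic threshold $z=m_\phi^2/\hat s\to1$. We show to all orders in $\alpha_s$, and in all partonic channels, that through next-to-leading power in $1-z$ the quark, squark and gluino masses and the CP properties of $\phi$ enter only through the virtual form factor. This establishes a conjecture of Ahmed et al. on pseudoscalar production and extends it to arbitrary masses. At the following power, where the statement fails, we calculate all threshold logarithms at NNLO for arbitrary quark and squark masses, and at N³LO for the CP-odd Higgs boson in the heavy-top limit. The NNLO formulas reproduce the known $1/m_t^2$ and $1/m_t^4$ terms.

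**Contents**

1. Introduction
2. Physics background
3. Cross section for gluon fusion
4. Cross section for bottom-quark annihilation
5. Comparison with known results
6. Conclusion

Appendix A. Formulas: two-particle cuts

## 1 Introduction

Higgs measurements and searches for further scalars at the LHC rely on accurate inclusive cross sections; current predictions are collected in Ref. [1]. For the Standard Model (SM) and the neutral Higgs bosons $h,H,A$ of its minimal supersymmetric extension (MSSM), Harlander, Liebler and Mantler provided the program SusHi [2]. It combines quark, squark and gluino effects at next-to-leading order (NLO) with higher-order terms obtained for a point-like Higgs-gluon vertex.

For a CP-even Higgs boson, the point-like cross section is now known at N³LO [3,4], and work on the soft limit at N⁴LO is under way [5]. Quark-mass effects are known at NNLO, both as an expansion in $1/m_t$ [6,7] and exactly in numerical form [8]. The full dependence on squark and gluino masses is known at NLO [9]. At NNLO, these particles have been included in the limit of a light Higgs boson [10].

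For a CP-odd Higgs boson, the point-like cross section is known at NNLO [11], and its soft-virtual part at N³LO [12]. The best N³LO prediction is that of Ahmed et al. [13], who rescale the CP-even result by the ratio of the virtual corrections. They observed that at NNLO the error of this procedure vanishes at $z=1$ and contains no $\ln(1-z)$. They conjectured that the first property holds at all orders. Next-to-soft logarithms for this process were resummed in Ref. [14].

Bottom-quark annihilation is known at N³LO in the SM [15]. MSSM predictions are usually obtained from the SM ones with an effective Yukawa coupling, which assumes that the superpartners are much heavier than $\phi$.

In this paper we derive three results:

- At every order, rescaling by the virtual corrections is exact through next-to-leading power (NLP) in $1-z$, for any masses and CP properties, see Eqs. (3) and (20).
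- At the next power, the NNLO logarithms for any quark and squark masses are given by Eqs. (10) and (11).
- At that power, the N³LO logarithms for the CP-odd Higgs boson are given by Eqs. (16) and (17). They do not vanish, so the second property observed in Ref. [13] does not persist.

The first result is an extension of Low's theorem [16]. Its NLO version for soft-gluon emission is due to Del Duca et al. [17], and the leading NLP logarithms were resummed in Refs. [18]. Our argument builds on the NLP factorization of the Drell–Yan process [19], where power-suppressed hard operators were found to drop out. Those factorization formulas retain derivatives of the hard coefficient, which depend on the model. We show that these derivatives cancel, and that neither heavy particles nor the polarization structure of the vertex leave any other trace.

Section 2 fixes the notation and the assumptions. Sections 3 and 4 treat the two production mechanisms, Section 5 compares with published calculations, and Section 6 concludes. The required cut integrals are evaluated in Appendix A.

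## 2 Physics background

### 2.1 Standard Model and supersymmetry

We consider QCD with $N$ colours and $n_f$ massless quarks. It is coupled to an arbitrary set of massive coloured particles and, at first order, to a neutral spin-0 boson $\phi$. The chirality of the massless quarks is conserved, except by the Yukawa coupling of Section 4. We set $\mu_R=\mu_F=m_\phi$, work in $4-2\epsilon$ dimensions, and write

$$a=\frac{\alpha_s^{(n_f)}}{\pi},\qquad \bar z=1-z,\qquad L=\ln\bar z,\qquad \beta_0=\frac{11N-2n_f}{3}.$$

The symbol $\mathcal O(\bar z^n)$ allows for powers of $L$. The limit $\bar z\to0$ is taken at fixed masses, with $m_\phi$ away from the thresholds of the massive particles.

Let $\eta_{ij}=\delta_{ig}\delta_{jg}\delta(1-z)+\sum_{k\ge1} a^k\eta^{(k)}_{ij}$ be the coefficient functions of the point-like scalar vertex without its Wilson coefficient, as in Ref. [3]. We write the gluon-fusion cross section as

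$$\frac{\hat\sigma^\phi_{ij}(z)}{z}=\sigma_0^\phi\,r^\phi\left[\eta_{ij}(z)+\Delta^\phi_{ij}(z)\right].\tag{1}$$

Here $\sigma_0^\phi$ is the exact LO normalization, and

$$r^\phi=\lim_{\epsilon\to0}\frac{|F^\phi|^2/|F^\phi_{\rm LO}|^2}{|F^{\rm pt}|^2/|F^{\rm pt}_{\rm LO}|^2}=1+a\,r_1+a^2r_2+\dots\tag{2}$$

is the ratio of the renormalized, polarization-summed virtual $gg\to\phi$ contributions in the model and for the point-like vertex. It is finite because infrared poles are universal. In the notation of Ref. [2], $r_1=C^\phi-\pi^2$. Equation (1) defines the remainder $\Delta^\phi_{ij}=\sum_k a^k\Delta_{ij}^{\phi,(k)}$.

### 2.2 Threshold expansion

As in Refs. [3,18,19], we take the threshold expansion to be given by hard, collinear and soft momentum regions, that is, by soft-collinear effective theory. This is the assumption on which our derivations rest.

There is one collinear sector for each beam direction $n_i$, with $n_1\cdot n_2=2$. All final-state partons are soft. The expansion parameter is $\lambda=\sqrt{\bar z}$, and a term of relative order $\lambda^p$ in the cross section scales as $\bar z^{-1+p/2}$. We use three known properties of this theory [19–21].

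**(a)** The hard vertex is a sum of operators built from collinear quark fields $\chi_i$, transverse gluon fields $\mathcal A_i$, transverse derivatives and soft fields. We call a sector *minimal* if it contains one field and no transverse derivative. The leading operator has two minimal sectors. Each further collinear field or transverse derivative costs one power of $\lambda$. A soft quark field costs $\lambda^3$ and a soft field strength $\lambda^4$. The soft covariant derivative $n_i\cdot D_s\sim\lambda^2$ acting in sector $i$ is removed by the equations of motion, in favour of subleading operators of these types.

**(b)** At leading power, soft gluons couple to a sector only through a Wilson line. The $\mathcal O(\lambda)$ Lagrangian $\mathcal L^{(1)}$ contains either a soft quark field, or a soft field strength with one transverse index.

**(c)** Collinear loops are scaleless unless their sector contains a power-suppressed Lagrangian insertion with a soft field. Without such an insertion, a non-minimal sector has vanishing matrix element.

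We need two further observations. First, integrating out the massive particles adds operators of dimension six or more to the Lagrangian. In a collinear sector they are suppressed by the virtuality over the squared mass, which is $\mathcal O(\lambda^2)$. By (c), they contribute only together with a soft field, which costs at least one more power of $\lambda$. In the soft sector they are $\mathcal O(\lambda^4)$. Through $\mathcal O(\lambda^2)$, we may therefore use the Lagrangian of massless QCD.

Second, odd powers of $\lambda$ in the spin-summed integrand are odd in the transverse loop momenta of some sector, and integrate to zero. The cross section thus contains only even powers of $\lambda$.

## 3 Cross section for gluon fusion

### 3.1 Next-to-leading power to all orders

At every order in $a$ and in every partonic channel,

$$\boxed{\Delta^\phi_{ij}(z)=\mathcal O(\bar z).}\tag{3}$$

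The remainder therefore contains no $\delta(1-z)$, no plus distributions, and no terms $\bar z^0L^k$ with $k\ge0$. Since odd powers are absent, it suffices to examine the cross section through $\mathcal O(\lambda^2)$. We do so in four steps.

*Step 1: only the leading operator contributes.* By (a) and (c), a subleading operator enters an amplitude at $\mathcal O(\lambda^2)$ at the earliest. This order is reached only by an $\mathcal O(\lambda)$ operator with one $\mathcal L^{(1)}$ insertion in its non-minimal sector and none in the other sector.

To affect the cross section at $\mathcal O(\lambda^2)$, such a term must interfere with an $\mathcal O(\lambda^0)$ amplitude, which exists only for two incoming gluons. The minimal sector is then a gluon, with angular momentum $J_z=\pm1$ about the beam axis. The other sector is $\mathcal A\mathcal A$, $\partial_\perp\mathcal A$ or a chirality-conserving bilinear $\bar\chi\chi$, and has $J_z\in\{0,\pm2\}$. The product cannot couple to a scalar.

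*Step 2: its coefficient is a constant.* The leading operator is $C_{\mu\nu}(P_1P_2)\,\mathcal A_1^\mu\mathcal A_2^\nu$, where $P_i$ measures the large momentum component in sector $i$. The product of the fields is a colour singlet, so

$$in_2\cdot\partial\,(\mathcal A_1^\mu\mathcal A_2^\nu)=(P_1\mathcal A_1^\mu)\,\mathcal A_2^\nu+\mathcal A_1^\mu\,(in_2\cdot D_s\,\mathcal A_2^\nu).\tag{4}$$

By translation invariance, the left-hand side gives the component $n_2\cdot q$ of the Higgs momentum. By (a), the last term is a sum of subleading operators, which do not contribute by Step 1.

We may thus replace $P_1$ by $n_2\cdot q$, and likewise $P_2$ by $n_1\cdot q$. Their product is $m_\phi^2+q_T^2=m_\phi^2+\mathcal O(\lambda^4)$. The coefficient is smooth at this point, so it can be replaced by $C_{\mu\nu}(m_\phi^2)$. This is the on-shell form factor, because the effective-theory loops for $gg\to\phi$ are scaleless.

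*Step 3: only its norm matters.* The cross section now has the form $C_{\mu\nu}C^*_{\mu'\nu'}W_{ij}^{\mu\nu\mu'\nu'}$, where $W_{ij}$ is calculated in massless QCD.

Suppose that one sector, say the second, has no insertion in either the amplitude or its conjugate. Its polarization sum gives $g_\perp^{\nu\nu'}$. Rotation invariance and parity then imply $W_{ij}^{\mu\nu\mu'\nu'}\propto g_\perp^{\mu\mu'}g_\perp^{\nu\nu'}$.

The only other case is exactly one $\mathcal L^{(1)}$ insertion in each sector. Each sector is then free of insertions on one side of the cut, so both incoming partons are gluons. The insertion must therefore contain a soft field strength. The collinear matrix element has three transverse indices, from the incoming gluon, the operator and the field strength, and vanishes by rotation invariance.

Before mass factorization we thus have

$$\hat\sigma^\phi_{ij}(z,\epsilon)=|F^\phi(\epsilon)|^2\,W_{ij}(z,\epsilon)+\mathcal O(\bar z).\tag{5}$$

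The function $W_{ij}$ is the same for every spectrum, and for CP-even, CP-odd and mixed couplings.

*Step 4: mass factorization.* Subtract from Eq. (5) the point-like cross section, multiplied by the finite ratio $|F^\phi|^2/|F^{\rm pt}|^2$. The difference is $\mathcal O(\bar z)$ at each order in $\epsilon$. Mass factorization is a convolution with universal kernels that are at most as singular as $[L^k/\bar z]_+$. It maps $\mathcal O(\bar z)$ to $\mathcal O(\bar z)$, and Eq. (3) follows.

### 3.2 Consequences at NNLO and N³LO

By Eq. (3), the N³LO term of $\hat\sigma^\phi_{ij}/(z\sigma_0^\phi)$ is

$$\eta^{(3)}_{ij}+r_1\eta^{(2)}_{ij}+r_2\eta^{(1)}_{ij}+r_3\,\delta_{ig}\delta_{jg}\delta(1-z)+\mathcal O(\bar z),\tag{6}$$

and similarly at other orders. The NLP terms of $\eta^{(3)}_{gg}$ and $\eta^{(3)}_{qg}$ are given in Eqs. (2.12) and (2.13) of Ref. [3]. Known form factors then determine the following quantities through NLP:

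- the N³LO cross section for $A$ in the heavy-top limit, using Ref. [12];
- the N³LO top-induced SM cross section with exact $m_t$ dependence, apart from its $\delta(1-z)$ term, using Ref. [22];
- the NNLO cross sections for $h,H,A$ with exact quark, squark and gluino masses, apart from their $\delta(1-z)$ terms, using Refs. [9].

### 3.3 NNLO logarithms for arbitrary quark and squark masses

Let $\phi$ be a CP eigenstate, and let $U$ be the amplitude of the point-like vertex with the same parity. We normalize the full amplitude to the same two-gluon form factor and write it as $U+R$. Then $R$ vanishes for two partons.

For three partons, let $\rho=R/U$ at lowest order. This ratio is given by the known one-loop amplitudes [23]. We take all helicities as outgoing, and let two partons $l_1,l_2$ become collinear. Their invariant mass squared is $t\to0$, and their invariants with the third parton are $xs$ and $\bar xs$, where $\bar x=1-x$. Listing $l_1$ and $l_2$ first, we define four functions by

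$$\begin{aligned}\rho(g^+g^+;g^+)&\to\frac ts f_+(x),&\qquad\rho(g^+g^-;g^+)&\to\frac ts f_-(x),\\ \rho(q^+\bar q^-;g^+)&\to\frac ts f_q(x),&\qquad\rho(g^+\bar q^-;q^+)&\to h(x).\end{aligned}\tag{7}$$

These forms follow because $R$ has no two-particle poles, whose residues would be two-parton amplitudes. For $(1_g^+,2_g^+,3_g^+)$, $(1_g^+,2_g^+,3_g^-)$ and $(1_q^+,2_g^+,3_{\bar q}^-)$, it is a regular function times $[12][23][31]$, $[12]^3\langle13\rangle\langle23\rangle$ and $[12]^2\langle13\rangle$, respectively. In particular, $f_\pm(1)=h(1)=0$. We set

$$b_\pm=-f_\pm'(1),\qquad b_g=b_++b_-,\qquad b_q=f_q(1)=-h'(1),$$

and

$$I_g=\int_0^1dx\left\{N\,\frac{f_+'+x^3(x-\bar x)f_-'}{[\bar x]_+}+n_f\,x^2(x-\bar x)f_q'\right\},\tag{8}$$

$$I_q=\int_0^1dx\left\{\frac{x^2f_q/N+Nx^3h'}{[\bar x]_+}+x^2\left[2n_ff_q+\frac{h'}N+N\frac{x-\bar x}{\bar x}f_-\right]\right\}.\tag{9}$$

The plus prescription subtracts the numerator at $x=1$. Through NNLO, and up to $\mathcal O(\bar z^2)$, the result is

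$$\Delta^\phi_{gg}=aN\bar z\,{\rm Re}\left\{b_g+a\left[\frac{9N}{4}b_gL^2+\frac{I_g-(9N+\beta_0-i\pi N)b_g}{2}L+{\rm const}\right]\right\},\tag{10}$$

$$\Delta^\phi_{qg}=-aC_F\bar z\,{\rm Re}\left\{b_q+a\left[\frac{3N+6C_F}{4}b_qL^2+\frac{I_q-(6N+15C_F+\beta_0-2i\pi N)b_q}{4}L+{\rm const}\right]\right\}.\tag{11}$$

The channels without an incoming gluon are $\mathcal O(\bar z^2)$. For $N=3$, the coefficient of $\bar zL^2$ is $27/4$ times the NLO coefficient of $\bar z$ in the $gg$ channel, and $17/4$ times it in the $qg$ channel, whatever the spectrum.

The derivation is the same for both parities. The two point-like cross sections differ by a remainder that vanishes at NLO and has no logarithms at NNLO [13].

*Contributing amplitudes.* At tree level in the effective theory, $R$ enters through operators with a soft field. The lowest ones are $\bar\chi_1\mathcal A_2q_s\sim\lambda^3$ and $\mathcal A_1\mathcal A_2G_s\sim\lambda^4$. Rotation invariance requires the two incoming partons to have helicities of equal sign. These operators interfere with $U$ at order $\bar z$.

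With one soft parton and any other incoming flavours or helicities, the tree amplitudes satisfy $U=\mathcal O(\lambda^3)$ and $R=\mathcal O(\lambda^4)$. At one loop they satisfy $U=\mathcal O(\lambda)$ and $R=\mathcal O(\lambda^2)$. With two incoming quarks and two soft partons, $U=\mathcal O(\lambda^2)$ and $R=\mathcal O(\lambda^3)$. None of these terms reaches order $\bar z$ at NNLO, and neither does $|R|^2$.

*Lowest order.* Label the incoming partons $1,2$ and the soft parton $3$. In the $qg$ channel, parton 1 is the quark. Write

$$s=s_{12},\qquad t=s_{13}=-s\bar zy,\qquad u=s_{23}=-s\bar z\bar y,\qquad \bar y=1-y.$$

In the $gg$ channel, the point-like emission rate is $aN\,dy/(2\bar zy\bar y)$ for each helicity of the soft gluon. In the $qg$ channel it is $aC_F\,dy/(2y)$. We multiply by $2\,{\rm Re}\,\rho$, with $\rho=b_\pm tu/s^2$ and $\rho=b_qt/s$, respectively. This gives the first terms of Eqs. (10) and (11). The integrands are independent of $y$, so the regularized result is proportional to $\bar z^{1-2\epsilon}\int dy\,(y\bar y)^{-\epsilon}$.

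*Virtual corrections.* In units $m_\phi=1$, the one-loop correction multiplies $X=U,R$ by [24]

$$\frac a4\left[\sum_{i<j}\frac{2\,\mathbf T_i\cdot\mathbf T_j}{\epsilon^2}(-s_{ij})^{-\epsilon}-\sum_i\frac{\gamma_i}{\epsilon}+E_X\right],\qquad\gamma_q=\frac32C_F,\quad\gamma_g=\frac{\beta_0}2.\tag{12}$$

Let $\ell_t=\ln(-t/s)+i\pi$ and $\ell_u=\ln(-u/s)+i\pi$. Up to constants, the soft limits of the one-loop amplitudes of Ref. [25] are

$$E_U^{gg}=-N\ell_t\ell_u,\qquad E_U^{qg}=-N\ell_t\ell_u-(\beta_0-3C_F)\ell_t.\tag{13}$$

The logarithms in $E_R$ follow from the discontinuities in $t$ and $u$, which are calculated in Appendix A. After the sum over soft helicities,

$$b_gE_R^{gg}=2I_gL,\qquad b_qE_R^{qg}=I_qL,$$

up to terms independent of $L$. The $y$ integral of these finite parts converges, because a collinear singularity would be proportional to the two-parton amplitude of $R$.

*Mass factorization.* At order $\bar z$, only the soft part $2C_i/[\bar z]_++\gamma_i\delta(1-z)$ of the diagonal splitting functions contributes, where $C_i=\mathbf T_i^2$. The required convolution is

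$$\frac1{[\bar z]_+}\otimes\bar z^{1-2\epsilon}=\bar z^{1-2\epsilon}\left[L-1+\mathcal O(\epsilon)\right]+\mathcal O(\bar z^2),$$

where the $\mathcal O(\epsilon)$ term is independent of $z$.

Let $C=C_1+C_2$. Colour conservation gives $2\,\mathbf T_1\cdot\mathbf T_2=C_3-C$ and $(\mathbf T_1+\mathbf T_2)\cdot\mathbf T_3=-C_3$. Denote the average over $y$ by $\langle\cdots\rangle$, so that $\langle y^{-\epsilon}\rangle=1+\epsilon+\mathcal O(\epsilon^2)$. The virtual correction and the counterterm, divided by the regularized lowest-order result, add up to

$$\frac a2\left[\frac{C_3-C}{\epsilon^2}-\frac{2C_3(1+\epsilon)\bar z^{-\epsilon}}{\epsilon^2}+\frac{2C(L-1)-\gamma_3}{\epsilon}\right]+\frac a4\langle E_R+E_U^*\rangle+{\rm const}.\tag{14}$$

*Double-real emission.* This contribution need not be calculated. It involves only tree amplitudes with two soft partons. Relative to the lowest order, it is therefore $\bar z^{-2\epsilon}$ times a function of $\epsilon$ alone. The same homogeneity was exploited in Ref. [3].

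Its sum with Eq. (14) is finite, so we may multiply the sum by $\bar z^{2\epsilon}$ without changing the limit $\epsilon\to0$. The double-real term then becomes independent of $L$. In $\bar z^{2\epsilon}$ times Eq. (14), the terms $L/\epsilon$ cancel, as they must. The remaining $L$ dependence is

$$a\left[\left(C+\frac{C_3}2\right)L^2-(2C+C_3+\gamma_3)L+\frac14\langle E_R+E_U^*\rangle\right].\tag{15}$$

Finally, $\langle\ell_t\ell_u\rangle^*=L^2-2(1+i\pi)L+{\rm const}$. Inserting $(C,C_3,\gamma_3)=(2N,N,\gamma_g)$ gives Eq. (10), and $(N+C_F,C_F,\gamma_q)$ gives Eq. (11).

### 3.4 N³LO logarithms for the CP-odd Higgs boson

In the heavy-top limit, $\Delta^A$ starts one order later, and the same method reaches N³LO. Up to $\mathcal O(\bar z^2)$, we find

$$\Delta^{A,(3)}_{gg}=-\frac{N(N-n_f)}6\,\bar z\left[\frac{9N}4L^2-\frac{16N-n_f}3L\right]+c_{gg}\,\bar z,\tag{16}$$

$$\Delta^{A,(3)}_{qg}=-\frac{C_F}4\left(N+\frac1N\right)\bar z\left[\frac{3N+6C_F}4L^2-\frac{32N+33C_F-5n_f}{12}L\right]+c_{qg}\,\bar z.\tag{17}$$

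The other channels are $\mathcal O(\bar z^2)$. We do not determine the constants $c_{gg}$ and $c_{qg}$. For $N=3$ and $n_f=5$, the logarithmic terms are

$$gg:\ \ \bar z\left(\frac{27}4L^2-\frac{43}3L\right),\qquad qg:\ \ \bar z\left(-\frac{85}{18}L^2+\frac{575}{54}L\right).$$

The functions $\delta C_{ij}$ of Ref. [13] equal $\Delta^A_{ij}$ times the normalized square of the scalar Wilson coefficient. These are therefore also the logarithms of $\delta C_{ij}^{(3)}$, which is set to zero there.

The derivation uses four-dimensional helicities. It relies on the standard property that, for an amplitude which vanishes at tree level, $\mathcal O(\epsilon)$ tree amplitudes affect only the rational part of the infrared-subtracted two-loop result [26]. Such terms contribute to $c_{gg}$ and $c_{qg}$.

Write the scalar and pseudoscalar amplitudes, normalized to the same $g^+g^+$ form factor, as $\bar P+P$ and $\bar P-P$. The coupling of $A$ to the light-quark axial current is proportional to $G\tilde G$ by the anomaly equation, and changes only $r^A$. By construction, $P(g^+g^+)=\bar P(g^-g^-)=0$, and $\Delta^A$ is generated by $-4\,{\rm Re}\,P\bar P^*$. At tree level, $P$ and $\bar P$ are the self-dual and anti-self-dual amplitudes of Ref. [27].

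*Suppression of tree amplitudes.* We need tree amplitudes with at most two quark lines. They can be embedded in $\mathcal N=4$ supersymmetric Yang–Mills theory [28], where $P$ is the form factor of the chiral Lagrangian [29]. Let $j$ and $k$ be energetic partons in opposite beam directions. In terms of Grassmann variables $\vartheta_i^I$, conservation of supermomentum gives

$$P=\prod_{I=1}^4\Big(\vartheta_j^I+\sum_{i\ne j,k}\frac{\langle ki\rangle}{\langle kj\rangle}\vartheta_i^I\Big)\Big(\vartheta_k^I+\sum_{i\ne j,k}\frac{\langle ji\rangle}{\langle jk\rangle}\vartheta_i^I\Big)\,\hat P,\tag{18}$$

with $\hat P$ independent of $\vartheta_j$ and $\vartheta_k$. The components of $\hat P$ are the amplitudes in which $j$ and $k$ are negative-helicity gluons. They are at most of leading power.

A parton of helicity $h_j$ carries $2(1+h_j)$ fewer factors of $\vartheta_j$ than such a gluon. If all other partons are soft or collinear to $k$, then $\langle ki\rangle/\langle kj\rangle=\mathcal O(\lambda)$, so each missing factor costs $\lambda$. A tree-level sector $j$ thus suppresses $P$ by $\lambda^{2(1+h_j)}$. By parity, it suppresses $\bar P$ by $\lambda^{2(1-h_j)}$. In the product $P\bar P^*$ it costs $\lambda^4$ for every helicity.

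*Contributions at N³LO.* Up to parity conjugation, there are four classes.

1. Both amplitudes are trees. Both sectors cost $\lambda^4$, so the contribution is $\mathcal O(\bar z^3)$. This removes the triple-real emission.

2. $\bar P$ is a tree, and $P$ has loops but a tree-level hard vertex. Then $P$ has one loop and two soft partons, or at most two loops and one soft parton. By (c), at most one sector contains a collinear loop. A sector without a loop costs $\lambda^4$, and a sector with a loop costs at least $\lambda$. The contribution is beyond order $\bar z$.

3. $\bar P$ is a tree, and the hard vertex of $P$ contains a loop. Split off the multiple of the tree-level vertex that contains the leading operator; it is covered by class 2. The rest is $\mathcal O(\lambda^2)$ by Step 1, so $\bar P$ may be suppressed by at most $\lambda^2$. This leaves the incoming helicities $g^+g^+$, $q^+g^+$ and $q^+q^+$, where $q$ is any quark or antiquark. The last case would need the $\mathcal O(\lambda)$ operator $\bar\chi\mathcal A\chi$. Its quarks have opposite helicities, which an insertion with a soft gluon cannot change. Only $g^+g^+$ and $q^+g^+$ remain.

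4. Both amplitudes have one loop and three partons. In the helicity configurations where $P$ has no tree term, the one-loop $\bar P$ scales like its tree term, up to logarithms [25,30]. The power counting is then that of classes 2 and 3.

We are left with the situation of Section 3.3, with $U=\bar P$ and $R=-2P$. The lowest-order $R$ consists of the finite one-loop amplitudes of Refs. [25,30]. In our normalization, $\rho(1_g^+,2_g^+,3_g^+)=0$ and

$$\begin{aligned}\rho(1_g^+,2_g^+,3_g^-)&=b_g\,\frac{s_{13}s_{23}}{s_{12}^2},&\qquad b_g&=-\frac a6(N-n_f),\\ \rho(1_q^+,2_g^+,3_{\bar q}^-)&=b_q\,\frac{s_{13}}{s_{12}},&\qquad b_q&=\frac a4\left(N+\frac1N\right).\end{aligned}\tag{19}$$

Hence $f_+=0$, $f_-=b_g\bar x/x^2$, $f_q=b_q/x$ and $h=b_q\bar x/x$. The terms in Eqs. (8) and (9) that mix quarks and gluons are proportional to $\int_0^1dx\,(x-\bar x)=0$. The others give

$$I_g=-Nb_g\int_0^1dx\,\frac{(2x-1)(2-x)-1}{1-x}=2Nb_g,\qquad I_q=\left(N-\frac2N+n_f\right)b_q.$$

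Inserting these values into Eqs. (10) and (11), and using $1/N=N-2C_F$, yields Eqs. (16) and (17).

## 4 Cross section for bottom-quark annihilation

In the five-flavour scheme, the bottom quark is massless except in its chirality-flipping coupling to $\phi$. Consider the part of the cross section that is quadratic in this coupling. Let $F_b^\phi$ be the virtual $b\bar b\to\phi$ amplitude, including sbottom and gluino loops with their full dependence on $m_\phi$. To all orders and in all channels,

$$\hat\sigma^{bb\phi}_{ij}(z)=\frac{|F_b^\phi|^2}{|F_b^{\rm SM}|^2}\,\hat\sigma_{ij}^{bbH,\rm SM}(z)+\mathcal O(\bar z).\tag{20}$$

Steps 2 and 4 of Section 3.1 apply unchanged. In Step 1, the $\mathcal O(\lambda^0)$ amplitude now requires an incoming $b\bar b$ pair. An $\mathcal O(\lambda)$ operator then consists of a chirality-flipping bilinear $\bar\chi_1\chi_2$ with $J_z=0$, and one $\mathcal A$ or $\partial_\perp$ with $J_z=\pm1$. It cannot couple to a scalar.

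In Step 3, the leading operator is $\bar\chi_1(c_LP_L+c_RP_R)\chi_2$. The vertices in the amplitude and in its conjugate must lie on the same Dirac trace, since otherwise each trace contains an odd number of $\gamma$ matrices. This trace is proportional to $|c_L|^2+|c_R|^2$, up to a $\gamma_5$ term. The latter vanishes after integration, because only two independent momenta remain. This gives Eq. (20).

The reweighting used in Ref. [2] thus remains valid through NLP when $m_\phi$ is comparable to the superpartner masses, provided the effective coupling is replaced by the form factor. The SM cross section can be taken at N³LO from Ref. [15].

## 5 Comparison with known results

### 5.1 Top-quark mass effects

Let $\omega=m_H^2/m_t^2$. Through $\mathcal O(\omega^2)$, locality fixes the $x$ dependence of the functions in Eq. (7). Their coefficients can be read off from the NLO cross sections in Eqs. (13), (15) and (16) of Ref. [6]:

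$$\begin{aligned}f_+&=\left(-\frac{\omega}{20}+\frac{19\,\omega^2}{16800}\right)x\bar x,&\qquad f_-&=\frac{\omega^2}{560}\,\bar x,\\ f_q&=b_q=\frac{11\,\omega}{120}+\frac{421\,\omega^2}{100800},&\qquad h&=b_q\bar x+\frac{11\,\omega^2}{840}\,\bar x^2.\end{aligned}\tag{21}$$

The virtual factor is $r_1=\frac{11}2+\frac{34}{135}\omega+\frac{3553}{113400}\omega^2$.

To obtain the NNLO term of $\hat\sigma/\sigma_0$, we add $r_1z\eta^{(1)}_{ij}$ to Eqs. (10) and (11). The function $z\eta^{(1)}_{gg}$ contains the term $36\,\bar zL$, while $z\eta_{qg}^{(1)}$ has no $\bar zL$ term. The resulting coefficients are:

| Channel and order | $\bar zL^2$ | $\bar zL$ |
|---|---|---|
| $gg$, $\omega$ | $-\frac{81}{80}$ | $\frac{172}{15}-\frac{n_f}{20}$ |
| $gg$, $\omega^2$ | $\frac{189}{3200}$ | $\frac{49927}{50400}+\frac{7n_f}{2400}$ |
| $qg$, $\omega$ | $-\frac{187}{360}$ | $\frac{4367}{3240}-\frac{11n_f}{270}$ |
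| $qg$, $\omega^2$ | $-\frac{7157}{302400}$ | $\frac{26401}{388800}-\frac{421n_f}{226800}$ |

All entries agree with the diagrammatic NNLO calculation, Eqs. (21) and (22) of Ref. [6]. No NNLO input was used to obtain them. The comparison tests every term of Eqs. (8)–(11), except the $i\pi$ terms and the term containing $f_q'$. Neither of these contributes to Eqs. (16) and (17).

The same reference tests Eq. (3). Its NNLO terms of order $\omega\,\bar z^0$ are $\frac{68}{45}-\frac{272}{45}L$ for $gg$ and $\frac{68}{405}+\frac{136}{405}L$ for $qg$. They equal $\frac{34}{135}$ times the corresponding NLO terms, $6-24L$ and $\frac23+\frac43L$.

### 5.2 The CP-odd Higgs boson at NNLO

By class 1 of Section 3.4, double-real emission contributes to $\Delta^{A,(2)}$ only at $\mathcal O(\bar z^3)$. Integrating Eq. (19) and its crossings over the exact two-particle phase space therefore gives, for $N=3$ and up to $\mathcal O(\bar z^3)$,

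$$\Delta^{A,(2)}_{gg}=\frac{n_f-3}2\,\bar z,\qquad\Delta^{A,(2)}_{qg}=-\frac{10}9\bar z-\frac59\bar z^2,\qquad\Delta^{A,(2)}_{q\bar q}=-\frac{80}{27}\bar z^2.\tag{22}$$

This agrees with the expansion of Eq. (16) of Ref. [13]. It checks both the normalization and the kinematic dependence of Eq. (19).

## 6 Conclusion

Within the standard threshold expansion, we have shown that inclusive Higgs production depends on the model only through the virtual form factor, up to terms that vanish at $z=1$. This holds to all orders, in all channels, and for both gluon fusion and bottom-quark annihilation. It establishes the conjecture of Ref. [13]. It also extends the exact mass dependence of the NLP terms to N³LO for the top quark, and to NNLO for squarks and gluinos.

At order $1-z$, we have obtained all NNLO logarithms for a general quark and squark spectrum, and all N³LO logarithms for the CP-odd Higgs boson in the heavy-top limit. The latter have not been compared with an independent calculation, since none is known to us.

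These results do not amount to complete NNLO or N³LO cross sections. The constants at order $1-z$ and the higher powers remain open, and we have made no numerical study. For a loop particle of mass $m\ll m_\phi$, such as the bottom quark in gluon fusion, the expansion applies only for $1-z\ll m^2/m_\phi^2$.

## Appendix A. Formulas: two-particle cuts

We calculate the discontinuity of the one-loop amplitude $R^{(1)}(1,2,3)$ in $t=s_{13}$. Following Refs. [31], we parametrize the cut momenta by a rotation of the external spinors,

$$|l_1\rangle=\sqrt x\,\big(|1\rangle-w^*|3\rangle\big),\qquad|l_2\rangle=\sqrt x\,\big(|3\rangle+w|1\rangle\big),\qquad w=\sqrt{\bar x/x}\;e^{-i\varphi}.$$

Let $-g_s^2K$ be the tree amplitude for $l_1l_2\to13$, acting on the colour structure of $R$. Let $U_l$ and $\rho_l$ denote $U$ and $\rho$ for the partons $(l_1,l_2,2)$. Unitarity gives

$$\frac1U\frac{\partial R^{(1)}}{\partial\ln(-t)}=\frac a4(-t)^{-\epsilon}\sum_{\rm states}\int_0^1\frac{dx}{(x\bar x)^\epsilon}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,K\,\frac{U_l}U\,\rho_l,\tag{A.1}$$

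where the derivative is taken at fixed rational prefactors.

The ratios $U_l/U$ follow from the tree amplitudes $m_\phi^4/(\langle12\rangle\langle23\rangle\langle31\rangle)$, $[12]^3/([23][31])$ and $[12]^2/[13]$, for the three configurations listed below Eq. (7). We define

$$\zeta=\frac{\langle23\rangle}{\langle21\rangle},\qquad|\zeta|^2=\frac us,\qquad v=1-w\zeta^*,\qquad\kappa=\frac{x(x-\bar x)}{\bar x}.$$

The momentum fraction at which $\rho_l$ is evaluated is

$$x'=x\,(1-w\zeta^*-w^*\zeta)+\mathcal O(|\zeta|^2).\tag{A.2}$$

Tree-level scattering conserves helicity, which leaves the six cuts below. The last one is in the $u$ channel. For it, partons 1 and 2 are interchanged, so that $|\zeta|^2=t/s$.

| Cut | $K$ | $U_l/U$ | Azimuthal average of $K\rho_lU_l/U$ |
|---|---|---|---|
| $g^+g^+\to g^+g^+$ | $-N/\bar x$ | $\dfrac{\zeta}{xv^*(w+\zeta)}$ | $\dfrac{tu}{s^2}\,\dfrac{Nf_+'}{\bar x}$ |
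| $g^+g^-\to g^+g^-$ | $-N\kappa$ | $\dfrac{xv^3\zeta^*}{w^*+\zeta^*}$ | $\dfrac{tu}{s^2}\,N\kappa x^2f_-'$ |
| $q^+\bar q^-\to g^+g^-$ | $-n_f\kappa w$ | $xv^2\zeta^*$ | $\dfrac{tu}{s^2}\,n_f\kappa x\bar xf_q'$ |
| $q^+\bar q^-\to q^+\bar q^-$ | $\dfrac x{N\bar x}+2n_fx$ | $xv^2$ | $\dfrac ts\,x^2\Big(\dfrac1{N\bar x}+2n_f\Big)f_q$ |
| $g^+g^-\to q^+\bar q^-$ | $N\kappa w^*$ | $\dfrac{xv^3}{w^*+\zeta^*}$ | $\dfrac ts\,N\kappa xf_-$ |
| $g^+\bar q^-\to g^+\bar q^-$ | $-x^{3/2}\Big(\dfrac N{\bar x}+\dfrac1{Nx}\Big)$ | $\dfrac{\sqrt x\,v^2\zeta^*}{w^*+\zeta^*}$ | $\dfrac ts\,x^3\Big(\dfrac N{\bar x}+\dfrac1{Nx}\Big)h'$ |

In the first row, the crossed term has been combined with the direct one, which cancels the symmetry factor. The $n_f$ terms include all flavours and both helicity assignments of the intermediate pair.

The last column is the leading term for $\zeta\to0$. In rows 4 and 5 it is obtained by setting $\zeta=0$. In the other rows, the term linear in $\zeta$ or $\zeta^*$ averages to zero. The only second-order term without a phase comes from Eq. (A.2). In row 2, for example, it is

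$$\frac{x\zeta^*}{w^*}\cdot\big(-xw^*\zeta\,f_-'\big)=-|\zeta|^2x^2f_-'.$$

The expansion is valid at both endpoints. At $w=-\zeta$, the poles are cancelled by the zeros of $f_\pm$ and $h$, which are proportional to $|w+\zeta|^2$. The region $x\lesssim|\zeta|^2$ is suppressed by a further factor $|\zeta|^2$. This also holds for the functions of Section 3.4, for which every entry of the last column is finite at $x=0$.

The only divergence in Eq. (A.1) is at $x=1$, where $\bar x^{-1-\epsilon}=-\delta(\bar x)/\epsilon+1/[\bar x]_++\mathcal O(\epsilon)$. The pole reproduces the derivative of the double-pole term in Eq. (12). The finite parts are the coefficients of the logarithms in $E_R$.

Rows 1–3 add up to $I_g$. The $u$-channel cut gives the same result by symmetry, so $b_gE_R^{gg}=I_g(\ell_t+\ell_u)$. In $b_qE_R^{qg}$, rows 4 and 5 multiply $\ell_t$ and row 6 multiplies $\ell_u$. Their sum is $I_q$.

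As a check, set $\rho_l=1$ in rows 4 and 5. The azimuthal average of $w^*/(w^*+\zeta^*)$ is $\theta(|w|-|\zeta|)$, and the finite part of Eq. (A.1), in units of $a/4$, becomes

$$-N\ln\frac us-\frac{13N}6-\frac3{2N}+\frac{2n_f}3.$$

This equals $\partial E_U^{qg}/\partial\ell_t$ from Eq. (13).

## References

[1] R. Hayes et al., arXiv:2611.26281.

[2] R. V. Harlander, S. Liebler, H. Mantler, arXiv:1212.3249; arXiv:1605.03190.

[3] C. Anastasiou, C. Duhr, F. Dulat, E. Furlan, T. Gehrmann, F. Herzog, B. Mistlberger, arXiv:1411.3584.

[4] C. Anastasiou, C. Duhr, F. Dulat, F. Herzog, B. Mistlberger, arXiv:1503.06056; B. Mistlberger, arXiv:1802.00833.

[5] S. Banik, X. Guan, B. Mistlberger, M. S. Ruf, A. Suresh, arXiv:2612.02566.

[6] R. V. Harlander, K. J. Ozeren, arXiv:0909.3420.

[7] A. Pak, M. Rogal, M. Steinhauser, arXiv:0911.4662; arXiv:1107.3391.

[8] M. Czakon, R. V. Harlander, J. Klappert, M. Niggetiedt, arXiv:2105.04436; M. Czakon et al., arXiv:2407.12413.

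[9] C. Anastasiou, S. Beerli, A. Daleo, arXiv:0803.3065; M. Mühlleitner, H. Rzehak, M. Spira, arXiv:1001.3214; E. Bagnaschi et al., arXiv:2207.00807.

[10] A. Pak, M. Steinhauser, N. Zerf, arXiv:1208.1588.

[11] R. V. Harlander, W. B. Kilgore, hep-ph/0208096; C. Anastasiou, K. Melnikov, hep-ph/0208115.

[12] T. Ahmed et al., arXiv:1510.01715; arXiv:1510.02235.

[13] T. Ahmed, M. Bonvini, M. C. Kumar, P. Mathews, N. Rana, V. Ravindran, L. Rottoli, arXiv:1606.00837.

[14] A. Bhattacharya, M. C. Kumar, P. Mathews, V. Ravindran, arXiv:2112.02341.

[15] C. Duhr, F. Dulat, B. Mistlberger, arXiv:1904.09990.

[16] F. E. Low, Phys. Rev. 110 (1958) 974.

[17] V. Del Duca, E. Laenen, L. Magnea, L. Vernazza, C. D. White, arXiv:1706.04018.

[18] N. Bahjat-Abbas et al., arXiv:1905.13710; M. Beneke, M. Garny, S. Jaskiewicz, R. Szafron, L. Vernazza, J. Wang, arXiv:1910.12685.

[19] M. Beneke, A. Broggio, S. Jaskiewicz, L. Vernazza, arXiv:1912.01585; A. Broggio, S. Jaskiewicz, L. Vernazza, arXiv:2306.06037.

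[20] M. Beneke, M. Garny, R. Szafron, J. Wang, arXiv:1712.04416. For the operator bases of the two Higgs vertices, see I. Moult, I. W. Stewart, G. Vita, arXiv:1703.03408, and C.-H. Chang, I. W. Stewart, G. Vita, arXiv:1712.04343.

[21] M. Beneke, T. Feldmann, hep-ph/0211358.

[22] M. Czakon, M. Niggetiedt, arXiv:2001.03008.

[23] U. Baur, E. W. N. Glover, Nucl. Phys. B 339 (1990) 38; R. Bonciani, G. Degrassi, A. Vicini, arXiv:0709.4227; M. Spira, A. Djouadi, D. Graudenz, P. M. Zerwas, hep-ph/9504378.

[24] S. Catani, hep-ph/9802439.

[25] C. R. Schmidt, hep-ph/9707448.

[26] D. C. Dunbar, W. B. Perkins, arXiv:1603.07514; S. Badger et al., arXiv:2511.11537.

[27] L. J. Dixon, E. W. N. Glover, V. V. Khoze, hep-th/0411092.

[28] L. J. Dixon, J. M. Henn, J. Plefka, T. Schuster, arXiv:1010.3991.

[29] A. Brandhuber, Ö. Gürdoğan, R. Mooney, G. Travaglini, G. Yang, arXiv:1107.5067.

[30] C. F. Berger, V. Del Duca, L. J. Dixon, hep-ph/0608180.

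[31] B. I. Zwiebel, arXiv:1111.0083; S. Caron-Huot, M. Wilhelm, arXiv:1607.06448.
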